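\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bk}{\mathbf{k}^a}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\title[Generation by involutions]{A short proof that the plane Cremona groups are generated by involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the base field, of the theorem of Lamy and Schneider that every plane Cremona transformation over a perfect field is a product of involutions.
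\end{abstract}

\maketitle

\section{Introduction}

Let $\Bir_\kk(\PP^2)$ denote the group of birational self-maps of the plane that are defined over a field $\kk$. When $\kk$ is algebraically closed, the Noether--Castelnuovo Theorem shows at once that involutions generate this group. Over other fields the base points of a map come in Galois orbits, and linear and quadratic maps no longer suffice. S.~Lamy and J.~Schneider \cite{LS} proved that the conclusion survives:

\begin{theorem}\label{t:main}
If $\kk$ is a perfect field, then every element of $\Bir_\kk(\PP^2)$ is a product of involutions.
\end{theorem}

The real case was known from the thesis of S.~Zimmermann \cite{Zim}, and the case of $\mathbf F_2$ from work of Schneider \cite{SchF2} that is partly computer-assisted. The proof in \cite{LS}, for which we always refer to the arXiv version of 2021, classifies the Sarkisov links between rational surfaces, deduces a list of generators, and factorizes each of them. This requires a study of the groups preserving a pencil of conics, a number of relations between links, and the existence of rational points in general position. For one link over $\mathbf F_2$ such points do not exist, and \cite{SchF2} has to be invoked.

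Here we give a shorter proof. Apart from textbook facts on surfaces and conics, it uses only the \emph{existence} of a factorization into Sarkisov links, which is also the starting point of \cite{LS}.

The strategy is as follows. Let $N \subset \Bir_\kk(\PP^2)$ be the subgroup generated by involutions. It contains the stabilizer of a pencil of lines, so we only have to show that it acts transitively on the Cremona transforms of this pencil. To each rational Mori fiber space with $K^2\ge 5$ we attach an $N$-orbit of such pencils, and we check that links do not change this orbit. Three observations keep the verification short.
\begin{itemize}
\item All we need to know about links between Del Pezzo surfaces follows from computing the discriminant of a rank $2$ lattice in two ways (Section~\ref{s:links}).
\item For a link between conic bundles with singular fibers, we can arrange that there are exactly three of them. The two sides then become isomorphic \emph{over the base}, so only automorphisms of the generic fiber matter (Section~\ref{s:fibering}).
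\item Links through a Del Pezzo surface of degree $3$ or $4$ can be handled by projecting this surface from one or two \emph{arbitrary} rational points. No general position is needed, so finite fields require no separate treatment (Section~\ref{s:dP}).
\end{itemize}

Several ingredients are borrowed, although we prove them all. The results of Section~\ref{s:links} are essentially contained in Iskovskikh's classification \cite{Isk79,Isk96}; see also \cite[\S3]{KM} and \cite[Appendix~A]{LS}. The combinatorics of six lines in Lemma~\ref{l:four} comes from \cite[\S6]{SchRel}, and is used in \cite{LS} for conics through an orbit of size~$4$. Fiberwise involutions, the exchange of the factors of $\PP^1\times\PP^1$, and Geiser and Bertini involutions all appear in \cite{LS}, including the Geiser involution of a cubic surface blown up at a general point. Involutions given by projection go back at least to Segre and Manin \cite{Manin}. Finally, Lin, Shinder and Zimmermann \cite{LSZ} also attach an invariant to models with $K^2\ge5$ and follow it along links, for a different purpose.

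\section{Sarkisov links}\label{s:links}

This section fixes the vocabulary, states the results that we quote, and establishes three lemmas about links.

\subsection{Rank 1 fibrations}\label{s:setup}

We fix a perfect field $\kk$ with algebraic closure $\bk$. A \emph{surface} is a smooth projective surface $X$ over $\kk$, equipped with a birational map $X\rat\PP^2$ over $\kk$ called its \emph{marking}. Blow-ups and blow-downs inherit a marking. Through the marking we identify $\Bir_\kk(X)$ with $\Bir_\kk(\PP^2)$, and pencils on $X$ with pencils on $\PP^2$. The \emph{degree} of $X$ is $K_X^2$. By the Lang--Nishimura lemma $X$ has a rational point, so $\Pic(X)$ is the Galois invariant part of $\Pic(X_{\bk})$. We use the same letter for a divisor class and for its pull-back to a blow-up, and we write $E_p$ for the exceptional curve over a rational point $p$.

An \emph{$e$-point} is a Galois orbit of $e$ geometric points. If $e\ge2$, the exceptional divisor over an $e$-point has no rational point, so the blow-up does not change the set of rational points.

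We use the following facts, valid in any characteristic \cite[III.3]{Kollar}. Over $\bk$, a Del Pezzo surface of degree $n$ is $\PP^1\times\PP^1$ or a blow-up of $9-n$ points of the plane. If $n\ge3$, then $|-K|$ embeds it in $\PP^n$, and its lines are its $(-1)$-curves. The image is a cubic if $n=3$, and an intersection of two quadrics if $n=4$. If $n=2$ (resp.\ $n=1$), then $|-K|$ (resp.\ $|-2K|$) defines a morphism of degree $2$ onto a plane (resp.\ a quadric cone).

As in \cite{LZ}, a \emph{rank $1$ fibration} is either a Del Pezzo surface of Picard rank $1$, or a conic bundle $X/\PP^1$ with $X$ of Picard rank $2$. Such a conic bundle has $8-K_X^2$ singular geometric fibers, each made of two Galois conjugate $(-1)$-curves. There are two kinds of \emph{Sarkisov links} between rank $1$ fibrations.
\begin{itemize}
\item \emph{Links through a Del Pezzo surface $Y$ of Picard rank $2$.} Each of the two extremal rays of $Y$ gives a rank $1$ fibration: either a conic bundle structure on $Y$, or a Del Pezzo surface $X$ such that $Y\to X$ is the blow-up of an $e$-point. The link joins these two fibrations.
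\item \emph{Links over $\PP^1$.} On a conic bundle, we blow up an $e$-point whose components lie on $e$ distinct smooth fibers, and we contract the strict transforms of these fibers.
\end{itemize}

\begin{theorem}[{Sarkisov program; \cite{Isk96}, \cite[Theorem 3.1]{LZ}}]\label{t:sarkisov}
Any birational map between rank $1$ fibrations is a composition of Sarkisov links and isomorphisms of fibrations.
\end{theorem}

\subsection{The discriminant of a link}

Let $X$ be a Del Pezzo surface of Picard rank $1$ and degree $d$. We always denote by $H$ the ample generator of $\Pic(X)$, and we set $h=-K_X\cdot H$. For a second such surface $X'$ we write $d',H',h'$. The blow-up of one or two points of the plane carries a distinguished $(-1)$-curve, so $X$ is not a form of these surfaces. Three possibilities remain:
\begin{itemize}
\item $d=9$: $X$ is a plane, $H$ is a line, and $(H^2,h)=(1,3)$;
\item $d=8$: $X$ is a quadric, $H$ is a hyperplane section, and $(H^2,h)=(2,4)$;
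\item $d\le6$: $H=-K_X$ because $X_{\bk}$ contains a $(-1)$-curve, and $(H^2,h)=(d,d)$.
\end{itemize}
In all cases $h^2=dH^2$.

\begin{lemma}\label{l:numerics}
Consider a link through a Del Pezzo surface $Y$ of degree $n$. Assume that one extremal ray contracts a divisor $E$ and gives a surface $X$ of degree $d\ge5$.
\begin{enumerate}
\item If the other ray gives a conic bundle, with fiber class $F$, then $(n,d,F)$ is one of
\[(8,9,H-E),\qquad(5,9,2H-E),\qquad(6,8,H-E).\]
\item If the other ray gives a Del Pezzo surface $X'$, then $m=(h+h')/n$ is an integer and
\[H+H'=-mK_Y.\]
Moreover either $d=d'$, or, up to exchanging $d$ and $d'$, the triple $(n;d,d')$ is one of
\[(7;9,8),\qquad(5;8,6),\qquad(4;9,5),\qquad(3;8,5).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Pic(Y)=\mathbf ZH\oplus\mathbf ZE$ has discriminant $-\delta$, where
\[\delta=(d-n)H^2=h^2-nH^2.\]
Here are the values of $\delta$, for all $d$, with repetitions inside a column in boldface.
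\[
\begin{array}{c|cccccccc}
d\backslash n&1&2&3&4&5&6&7&8\\ \hline
9&8&7&6&\mathbf5&4&3&\mathbf2&1\\
8&14&12&\mathbf{10}&8&\mathbf6&4&\mathbf2\\
6&30&24&18&12&\mathbf6\\
5&20&15&\mathbf{10}&\mathbf5\\
4&12&8&4\\
3&6&3\\
2&2
\end{array}
\]

(1) We have $F^2=0$ and $K_Y\cdot F=-2$. So $K_Y$ and $F$ span a sublattice of discriminant $-4$, and $\delta\in\{1,4\}$. This gives the three pairs $(n,d)$. Writing $F=aH-bE$ with $a,b\ge0$, the same two equations determine $a$ and $b$.

(2) We can compute $\delta$ from $X'$ as well as from $X$, so the table gives the last assertion. The classes $nH+hK_Y$ and $nH'+h'K_Y$ lie on the line $K_Y^\perp$, and both have square $-n\delta$, so they are equal or opposite. The nef cone is spanned by $H$ and $H'$ and contains $-K_Y$, so $H-H'$ is not proportional to $K_Y$. Hence the two classes are opposite, that is, $H+H'=-mK_Y$. Intersecting with a geometric component of $E$ shows that $m$ is an integer.
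\end{proof}

A link over $\PP^1$ preserves the degree, and no link starting from a conic bundle lowers it. Together with the lemma, this gives:

\begin{corollary}\label{c:degree}
If one end of a link has degree at least $5$, then so does the other.
\end{corollary}

\subsection{Going back to the plane}

\begin{lemma}\label{l:point}
Let $X$ be a Del Pezzo surface of Picard rank $1$ and degree $d=8$, $5$ or~$6$. The blow-up of any rational point $p$ gives a link $X\rat X_p$, where $X_p$ is respectively a plane, a plane or a quadric, with ample generator
\[H-E_p,\qquad H-2E_p,\qquad H-2E_p.\]
This link is a local isomorphism at every rational point other than $p$. Moreover $X$ has at least three rational points.
\end{lemma}

\begin{proof}
Since $-K_X$ is very ample, the blow-up $Y$ of $p$ is Del Pezzo unless $p$ lies on a line of the anticanonical embedding. For $d=8$ there is no such line. For $d=5,6$, suppose that $j\ge1$ lines pass through $p$. Their sum has class $aH$ for some integer $a\ge1$, so $j=ad$. Intersecting with one of the lines gives $a=j-2=ad-2$, which is impossible.

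Now apply Lemma~\ref{l:numerics} with $n=d-1$. Case (1) does not occur, and $d'\ne d$ because $d-1$ does not divide $2h$. So $d'=9,9,8$ and $m=1,2,2$ respectively, which gives $H'$. The morphism $Y\to X_p$ is the blow-up of an $e$-point with $e=2,5,3$, so its exceptional divisor has no rational point. This proves the assertion about local isomorphisms. It also shows that $X(\kk)$ is infinite if $\kk$ is, and that $|X(\kk)|=|X_p(\kk)|-|\kk|$ otherwise. As we reach a plane in at most two steps, we then get $|X(\kk)|\ge|\kk|^2-|\kk|+1\ge3$.
\end{proof}

\begin{lemma}\label{l:bundles}
Let $X/\PP^1$ be a rank $1$ fibration of degree at least $5$. Then either $X$ has degree $8$ and the generic fiber is isomorphic to $\PP^1_{\kk(t)}$, or $X$ is a Del Pezzo surface of degree $5$ or $6$ as in Lemma~\textup{\ref{l:numerics}(1)}.
\end{lemma}

\begin{proof}
Let $s\le3$ be the number of singular fibers. If $s=0$, then $\Pic(X_{\bk})$ has rank $2$ and so equals $\Pic(X)$. The generic fiber is then a conic with a divisor of degree $1$, hence a projective line.

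If $s\ge1$, then $X_{\bk}$ is a non-trivial blow-up of a Hirzebruch surface, so it has a section $C$ with $C^2<0$. This section is not Galois invariant, because it meets only one of the two conjugate components of a singular fiber. Let $C'\ne C$ be a conjugate. Let $F$ be the fiber class, and choose a component $D_i$ in each singular fiber. Since $(C-C')\cdot F=0$, we can write $C-C'=aF+\sum b_iD_i$ in $\Pic(X_{\bk})$, and $b_i=(C'-C)\cdot D_i\in\{0,\pm1\}$. Thus
\[2C^2-2C\cdot C'=(C-C')^2=-\textstyle\sum b_i^2\ge-3,\]
which forces $C^2=-1$ and $C\cdot C'=0$. So the orbit of $C$ can be blown down, and it spans the second extremal ray of $X$. Both rays are $K_X$-negative, hence $X$ is Del Pezzo and Lemma~\ref{l:numerics}(1) applies.
\end{proof}

\section{Links of fibering type}\label{s:fibering}

In this section we define our invariant, and we prove that it is preserved by all links involving a conic bundle. Recall that $N$ is the subgroup generated by involutions.

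\subsection{Rulings}

The following fact is classical.

\begin{lemma}\label{l:conic}
The automorphism group of a smooth conic over any field $L$ is generated by involutions.
\end{lemma}

\begin{proof}
This group is $D^*/L^*$, where $D$ is the central simple algebra of degree $2$ associated with the conic \cite[Chapter 5]{GS}. If $D$ is split we get $\PGL_2(L)$, which is generated by the maps $x\mapsto a-x$ and $x\mapsto b/x$. Otherwise $D$ is a division algebra. Given $a\in D^*$, by linear algebra there exists $u\ne0$ such that $u$ and $au$ have reduced trace zero. Then $u^2$ and $(au)^2$ lie in $L^*$, and $a=(au)u^{-1}$.
\end{proof}

A \emph{ruling} is a pencil obtained by pulling back the fibers of the first projection under a birational map $\PP^2\rat\PP^1\times\PP^1$ defined over $\kk$. For instance, the lines through a rational point form a ruling. The Cremona group acts on rulings, and we call two rulings \emph{equivalent} if they lie in the same $N$-orbit.

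\begin{corollary}\label{c:rulings}
\leavevmode
\begin{enumerate}
\item The stabilizer of a ruling is contained in $N$.
\item If two morphisms from a surface to $\PP^1$ have fiber classes $F,F'$ with $F\cdot F'=1$, then $|F|$ and $|F'|$ are equivalent rulings.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The stabilizer is isomorphic to $\PGL_2(\kk(t))\rtimes\PGL_2(\kk)$, and Lemma~\ref{l:conic} applies to both factors.

(2) The two morphisms define a birational morphism to $\PP^1\times\PP^1$, where the involution $(x,y)\mapsto(y,x)$ exchanges the two pencils.
\end{proof}

\subsection{The invariant}

To each rank $1$ fibration of degree at least $5$ we attach an equivalence class $c$ of rulings. We begin with a Del Pezzo surface $X$ of degree $d$, on which we choose a rational point $p$. If $d=9$, let $c(X)$ be the class of the pencil of lines through $p$. Then, successively for $d=8,5,6$, let $c(X)=c(X_p)$.

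\begin{lemma}\label{l:defined}
The class $c(X)$ does not depend on $p$.
\end{lemma}

\begin{proof}
We treat the degrees in the order $9,8,5,6$. Let $q\ne p$ be another choice, and let $r$ be a third rational point. On the blow-up of $X$ at $p,q,r$, consider
\[
F=\begin{cases}
H-E_p&\text{if }d=9,\\
H-E_p-E_q&\text{if }d=8,\\
H-2E_p-E_q&\text{if }d=5,\\
H-2E_p-E_q-E_r&\text{if }d=6.
\end{cases}
\]
By Lemma~\ref{l:point}, $|F|$ is base point free. It is the pencil of lines through $p$ in $X$ if $d=9$, through $q$ in $X_p$ if $d=8,5$, and through $r$ in $(X_p)_q$ if $d=6$. So it represents the class defined by $p$. Exchanging $p$ and $q$ gives a ruling $|F'|$ that represents the class defined by $q$. If $d=8$, then $F=F'$. In the other cases $F\cdot F'=1$, and Corollary~\ref{c:rulings}(2) applies.
\end{proof}

We say that $g\in\Bir_\kk(\PP^2)$ \emph{carries} $X$ to $X'$ if, read through the two markings, $g$ is an isomorphism from $X$ to $X'$. Such a map sends the rulings constructed above on $X$ to those constructed on $X'$. Therefore:
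\begin{equation}\label{eq:carry}
\text{if an element of $N$ carries $X$ to $X'$, then $c(X)=c(X')$.}\tag{$*$}
\end{equation}

For a conic bundle $X/\PP^1$ we use Lemma~\ref{l:bundles}. In degree $8$ the fibers form a ruling, and $c(X/\PP^1)$ is its class. In degree $5$ or $6$ the second extremal ray contracts $X$ onto a plane or a quadric $X_0$, and we set $c(X/\PP^1)=c(X_0)$.

\subsection{Pencils of conics}

\begin{lemma}\label{l:four}
Let $Z\to P$ be the blow-up of a plane along a Galois invariant set $S$ of four points, no three collinear, and let $\pi\colon Z\to\PP^1$ be given by the conics through~$S$. Let $Z',P',S',\pi'$ be similar data. Assume that:
\begin{itemize}
\item the map $Z\rat Z'$ given by the markings is a map over $\PP^1$;
\item there is a Galois equivariant bijection $\beta$, compatible with the maps to $\PP^1$, from the six components of singular fibers of $\pi$ to those of $\pi'$.
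\end{itemize}
Then $c(P)=c(P')$.
\end{lemma}

\begin{proof}
The six components are the lines joining two points of $S$. There are eight ways to pick one line in each of the three singular fibers. They fall into two families of four, two choices being in the same family when they differ in an even number of fibers. The three lines through a point of $S$ form such a choice, which we call a \emph{star}. Two distinct stars have exactly one line in common, so the four stars make up one family.

Exchanging the two lines in all three fibers is Galois equivariant and swaps the families. Composing $\beta$ with this exchange if necessary, we can assume that it sends stars to stars. It then gives an equivariant bijection $S\to S'$. This bijection extends to a unique isomorphism $\alpha\colon P\to P'$ over $\bk$, which by uniqueness is defined over $\kk$.

The isomorphism $\alpha$ sends the first pencil of conics to the second. It agrees with $\beta$ on the six lines, as each of them is the common line of two stars. So the automorphism of $\PP^1$ induced by $\alpha$ fixes three points, and is the identity. Hence the element of $\Bir_\kk(\PP^2)$ defined by $\alpha$, which carries $P$ to $P'$, is an automorphism of the generic fiber of $\pi$ over $\kk(t)$. It lies in $N$ by Lemma~\ref{l:conic}, and we conclude by \eqref{eq:carry}.
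\end{proof}

\begin{proposition}\label{p:fibering}
Consider a link between rank $1$ fibrations of degree at least $5$. If at least one end is a conic bundle, then the two ends have the same invariant $c$.
\end{proposition}

\begin{proof}
First consider a link through a Del Pezzo surface $Y$. If exactly one end is a conic bundle, then in each case of Lemma~\ref{l:numerics}(1) the claim holds by definition of $c$. If both are, with fiber classes $F$ and $F'$, then $-K_Y=\frac2{F\cdot F'}(F+F')$. So $5\le K_Y^2=8/(F\cdot F')$, which gives $F\cdot F'=1$ and $K_Y^2=8$. We conclude by Corollary~\ref{c:rulings}(2).

Now consider a link $X\rat X'$ over $\PP^1$. In degree $8$ the two sides define the same ruling. The link is an isomorphism near the singular fibers, so it gives an equivariant bijection between their components. In degree $5$ we can therefore apply Lemma~\ref{l:four} with $Z=X$ and $Z'=X'$.

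In degree $6$ we create a third singular fiber. Here $X$ is the blow-up of a quadric $Q$ at a $2$-point $x$, and the fibers are the hyperplane sections through $x$. Each of the two singular fibers has conjugate components, hence at most one rational point. By Lemma~\ref{l:point} there is thus a point $p\in X(\kk)=Q(\kk)$ on a smooth fiber. The union of the two lines of $Q$ through $p$ does not meet $x$: otherwise, being Galois invariant, it would contain $x$ and be a singular fiber through $p$.

So the blow-up $Z$ of $X$ at $p$ is the blow-up of the plane $Q_p$ at four distinct points, namely the images of $x$ and of these two lines. The fiber class
\[H-E=2(H-E_p)-(H-2E_p)-E\]
is that of the conics through the four points. Since it is nef, no three of them are collinear.

The fiber of $X'$ over the image of $p$ in $\PP^1$ is smooth and has a rational point $p'$. Indeed, either it is isomorphic to the fiber through $p$, or it is the exceptional curve of a rational point. We construct $Z'\to Q'_{p'}$ from $p'$ in the same way. The new singular fibers of $Z$ and $Z'$ lie over the same point, and all their components are defined over $\kk$, so our equivariant bijection extends to them. Lemma~\ref{l:four} gives
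\[c(X/\PP^1)=c(Q_p)=c(Q'_{p'})=c(X'/\PP^1).\qedhere\]
\end{proof}

\section{Links of Del Pezzo type}\label{s:dP}

It remains to treat the links whose two ends are Del Pezzo surfaces. We first extend the usual description of Geiser and Bertini involutions to double covers that contract some curves. We then apply it to the links, and conclude in \S\ref{s:proof}.

\subsection{Double covers}

\begin{lemma}\label{l:double}
Let $\pi\colon Z\to T$ be a surjective morphism of degree $2$, not necessarily finite, from a surface onto a plane or a quadric cone. Assume that $\pi^*\mathcal O(1)$ is a multiple of $K_Z$. Let $A,A'\in\Pic(Z)$ be base point free classes such that $A+A'$ is a multiple of $K_Z$ and $K_Z\cdot A=K_Z\cdot A'$. Then there exists $\sigma\in\Bir_\kk(Z)$ with $\sigma^2=\id$ that exchanges the linear systems $|A|$ and $|A'|$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the deck involution if $\pi$ is separable, and the identity otherwise. In both cases the norm of a rational function $u$ is $u\cdot\sigma^*u$. We now work over $\bk$. Let $U\subset T$ be the set of smooth points with finite preimage; its complement is finite. Then $\pi^{-1}(U)$ is the normalization of $U$ in the function field of $Z$. So $\sigma$ is biregular on $\pi^{-1}(U)$, and $\pi^*\pi_*C=C+\sigma(C)$ for any divisor $C$ on this open set.

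If $R$ is a curve contracted by $\pi$, then $(A+A')\cdot R=0$. Since $A$ and $A'$ are both nef, we get $A\cdot R=0$. So a general member $C\in|A|$ misses all contracted curves. It also misses the finitely many other points over $T\smallsetminus U$, hence $C\subset\pi^{-1}(U)$.

Thus $C+\sigma(C)$ is the pull-back of a Cartier divisor on $T$. As $T$ has Picard rank~$1$, this class is proportional to $K_Z$. By the projection formula $K_Z\cdot\sigma(C)=K_Z\cdot C$, so $C+\sigma(C)$ and $A+A'$ have the same intersection with $K_Z$. Since $K_Z^2>0$, they are equal in the torsion-free group $\Pic(Z_{\bk})$, that is, $\sigma(C)\in|A'|$. So $\sigma$ maps $|A|$ into $|A'|$, and by symmetry $|A'|$ into $|A|$.
\end{proof}

\subsection{Invariance}

\begin{proposition}\label{p:dP}
If $X\rat X'$ is a link between Del Pezzo surfaces of Picard rank $1$ and degree at least $5$, then $c(X)=c(X')$.
\end{proposition}

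\begin{proof}
We use Lemma~\ref{l:numerics}(2) and its notation, and we assume $d\ge d'$. If $(n;d,d')$ is $(7;9,8)$, $(5;8,6)$ or $(4;9,5)$, then $Y\to X'$ is the blow-up of a rational point $p$. So $X=X'_p$, and the claim is Lemma~\ref{l:defined}.

Otherwise, either $(n;d,d')=(3;8,5)$, or $d=d'$ and $n$ is a divisor of $2h$ smaller than~$d$. This leaves $(6;9,9)$ and the cases listed in Table~\ref{tab:cases}. In all of them $d'-n\ge2$, so $X$, $Y$ and $X'$ have the same rational points. Let $p\ne q$ be any two of these points.

\begin{table}[ht]
\[
\begin{array}{cclll}
\toprule
(n;d,d')&m&A&A'&\text{Defined by }|A|,\ |A'|\\
\midrule
(1\text{ or }2;d,d)&2h/n&H&H'&X,\ X'\\
(3;9,9)&2&H-E_p&H'-E_p&\text{rulings}\\
(3;8,5)&3&H-E_p&H'-2E_p&X_p,\ X'_p\\
(3;6,6)&4&H-2E_p&H'-2E_p&X_p,\ X'_p\\
(4;8,8)&2&H-E_p-E_q&H'-E_p-E_q&\text{rulings}\\
(4;6,6)&3&H-2E_p-E_q&H'-E_p-2E_q&(X_p)_q,\ (X'_q)_p\\
\bottomrule
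\end{array}
\]
\caption{Linear systems exchanged by an involution}\label{tab:cases}
\end{table}

In the case $(6;9,9)$ we have $H+H'=-K_Y$, so $H\cdot H'=2$. On the blow-up of $Y$ at $p$ we get $(H-E_p)\cdot(H'-E_p)=1$. By Corollary~\ref{c:rulings}(2), the pencils of lines through $p$ in $X$ and in $X'$ are equivalent.

In the cases of the table, we construct a morphism $\pi\colon Z\to T$ as in Lemma~\ref{l:double}.
\begin{itemize}
\item If $n\le2$, we take $Z=Y$ with the double cover recalled in \S\ref{s:setup}.
\item If $n=3$, we take for $Z$ the blow-up of the cubic $Y$ at $p$. The projection from $p$ is a morphism $Z\to\PP^2$ given by $|-K_Z|$, of degree $K_Z^2=2$.
\item If $n=4$, we take for $Z$ the blow-up of $Y\subset\PP^4$ at $p$ and $q$. The line through $p$ and $q$ is not contained in $Y$. Otherwise it would be a $(-1)$-curve defined over $\kk$, whereas both extremal contractions of $Y$ contract at least two curves. Since $Y$ is cut out by quadrics, this line meets $Y$ in the reduced scheme $\{p,q\}$. So the projection from the line is again a morphism $Z\to\PP^2$ given by $|-K_Z|$, of degree $2$.
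\end{itemize}

Let $A,A'\in\Pic(Z)$ be as in the table. By Lemmas~\ref{l:point} and~\ref{l:defined}, the system $|A|$ is base point free, and it is either a ruling in the class $c(X)$, or the system of hyperplane sections of a Del Pezzo surface of Picard rank $1$ with invariant $c(X)$. The last column says which. The same holds for $|A'|$ and $c(X')$.

In each row, the relation $H+H'=-mK_Y$ gives $A+A'=-mK_Z$. Moreover $-K_Z\cdot A=-K_Z\cdot A'$, the common value being $h,2,3,4,2,3$ in the six rows. By Lemma~\ref{l:double}, an element $\sigma\in N$ exchanges $|A|$ and $|A'|$. If these are rulings, they are therefore equivalent. Otherwise $\sigma$ carries the surface defined by $|A|$ to the one defined by $|A'|$, and \eqref{eq:carry} applies. In both cases $c(X)=c(X')$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $f\in\Bir_\kk(\PP^2)$, and let $\Lambda$ be the pencil of lines through a rational point. The planes marked by $\id$ and by $f$ have as invariants the classes of $\Lambda$ and of $f(\Lambda)$. By Theorem~\ref{t:sarkisov} they are joined by a chain of links, and by Corollary~\ref{c:degree} all fibrations in this chain have degree at least $5$. By Propositions~\ref{p:fibering} and~\ref{p:dP}, the invariant is constant along the chain. So $f(\Lambda)=g(\Lambda)$ for some $g\in N$. Then $g^{-1}f\in N$ by Corollary~\ref{c:rulings}(1), hence $f\in N$. \qed

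\begin{remark}
The link that \cite{LS} has to set aside over $\mathbf F_2$ is $(3;6,6)$, where every rational point of the cubic $Y$ can lie on a line. In our argument the lines through $p$ become curves $R$ contracted by $\pi$. They do no harm, because the relation $A+A'=-mK_Z$ forces $A\cdot R=A'\cdot R=0$.
\end{remark}

\end{document}
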